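\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title[The $1/N$ expansion to all orders]{The $1/N$ expansion for $SO(N)$ lattice gauge theory to all orders at fixed coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Jafarov obtained a $1/N$ expansion for Wilson loops in $SO(N)$ lattice gauge theory on $\zz^d$, with coefficients given by sums over string trajectories, under a smallness condition on the inverse coupling $\beta$ that depends on the order of the expansion. We prove the expansion to all orders whenever $|\beta|<1/(32(d-1))$, uniformly in the volume. The error after $k$ terms is $O(K^kk!/N^k)$, so optimal truncation is exponentially accurate in $N$. The main tool is a maximum principle on the complexified gauge group. It shows that the partition function has no zeros in a complex neighborhood of $\beta=0$ that shrinks neither with $N$ nor with the volume. We also show that the order $1/d$ of the threshold, the power of the factorial, and the exponential accuracy cannot be improved.
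\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Lattice gauge theories, introduced by Wilson \cite{wilson}, are the standard discretizations of Euclidean Yang--Mills theories. One of the few systematic ways of computing with them is the proposal of 't~Hooft \cite{thooft} to let the size $N$ of the matrices grow and to expand in powers of $1/N$. This paper is about the range of validity and the accuracy of that expansion for the group $SO(N)$. We begin with the model.

Let $d\ge2$ and $N\ge3$, and let $\Lambda$ be a finite subset of $\zz^d$. Let $E_\Lambda$ be the set of nearest-neighbor edges in $\Lambda$, each with one chosen orientation, and let $\cp_\Lambda$ be the set of plaquettes (unit squares) in $\Lambda$, each counted once. A configuration $Q$ assigns a matrix $Q_e\in SO(N)$ to every $e\in E_\Lambda$, and the reversed edge carries $Q_{e^{-1}}:=Q_e^T$. For a closed path $l=e_1\cdots e_n$ put $Q_l:=Q_{e_1}\cdots Q_{e_n}$. The Wilson loop variable is $W_l:=\tr Q_l$. With $dQ$ denoting the product of the Haar probability measures, define
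\[
S:=\sum_{p\in\cp_\Lambda}W_p\,,\qquad Z_{\Lambda,N,\beta}:=\int \ee^{N\beta S}\,dQ\,,\qquad
\avg{f}:=\frac1{Z_{\Lambda,N,\beta}}\int f\,\ee^{N\beta S}\,dQ\,.
\]
Strong coupling means that $\beta$ is small. We allow $\beta$ to be complex, provided that $Z_{\Lambda,N,\beta}\ne0$.

Chatterjee \cite{chatterjee} computed the limit of $\avg{W_l}/N$ for small $\beta$ as a sum over the trajectories of a lattice string theory. Chatterjee and Jafarov \cite{cj} went on to the expansion
\begin{equation}\label{exp}
\frac{\avg{W_l}}{N}=f_0(l)+\frac{f_1(l)}{N}+\cdots+\frac{f_k(l)}{N^k}+o(N^{-k})\,,
\end{equation}
in which $f_k$ is a sum over trajectories of genus $k/2$. Jafarov \cite{jafarov} treated $SU(N)$. The theorem of \cite{cj} requires $|\beta|\le\beta_0(d,k)$, and the thresholds produced by its proof tend to zero as $k\to\infty$. It therefore does not give the full asymptotic series at any nonzero $\beta$.

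Much has been learned about this regime since then. Shen, Zhu and Zhu \cite{szz} used Langevin dynamics to prove uniqueness of the infinite volume limit, a mass gap and large $N$ factorization for real $\beta$ with $|\beta|<(1-2/N)/(32(d-1))$. Nissim \cite{nissim} obtained such results for $U(N)$. Surface sum formulas were found in \cite{cps,bcs}, and Cao, Nissim and Sheffield \cite{cns1,cns2} extended the known range of the area law. The closest result to ours is due to Lemoine \cite{lemoine}, who proved an expansion to all orders, with a single threshold and uniformly in the volume, for a different model: $U(N)$ with the heat-kernel action. His theorem does not quantify the dependence of the error on the order. For models with a fixed number of unitary or orthogonal matrices, see \cite{cgm,gn}. For complex couplings, the cluster expansion of Osterwalder and Seiler \cite{os} gives analyticity in a disc that shrinks to a point as $N\to\infty$. The problem of complex asymptotics uniformly in $N$ is raised in \cite{cgm}, and has been studied by Novak \cite{novak} for two special integrals.

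The goal of this paper is to prove \eqref{exp} for all $k$ at once on the interval $|\beta|<1/(32(d-1))$, which is the large $N$ limit of the range in \cite{szz}, with an error bound that is explicit in $k$ and uniform in $\Lambda$. We then show in what sense the range and the error bound are optimal.

The main step is to prove that Wilson loop expectations are analytic and bounded in a complex neighborhood of this interval, uniformly in $N$ and $\Lambda$. To our knowledge this is new even for a small disc. We apply a maximum principle to the Langevin generator on a tube in the complexified group, defined by the operator norm. Running Langevin dynamics with a complex action goes back to Parisi \cite{parisi} and Klauder \cite{klauder}, and Sj\"ostrand and Wang \cite{sw} used maximum principles in the complex domain to control complex measures in a different setting. Our curvature estimate is a complex counterpart of the Kendall--Cranston coupling used in \cite{szz}. Given analyticity, it is enough to understand the Taylor coefficients in $\beta$ up to order $cN$. These are controlled by the loop equation, with a modification of the Catalan weights of \cite{chatterjee,cj}. Cutting off the loop equation before mergers become dominant is also the idea behind the truncated model of \cite{cns1}.

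Section \ref{stringsec} recalls the string theory, and the results are stated in Section \ref{result}.

\section{A string theory on the lattice}\label{stringsec}
The definitions in this section are those of \cite{chatterjee,cj}, with each loop read from the place where an operation is performed.

A backtrack in a closed path is a pair of cyclically consecutive edges $ee^{-1}$. A \emph{loop} is a closed path without backtracks, up to cyclic shifts. Erasing backtracks from a closed path $\gamma$ for as long as possible gives a loop $[\gamma]$, which may be null. A non-null loop has even length, at least $4$. A \emph{loop sequence} is a list $s=(l_1,\dots,l_n)$ of loops from which null loops are discarded, and the empty list is denoted by $\emptyset$. The length $|s|$ is the sum of the lengths $|l_j|$. A \emph{location} is a position in one of the loops, so there are $|s|$ locations.

Let $x$ be a location, lying in the loop $l$ and carrying the edge $e$. The operations at $x$ are the following.

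\textbf{Splitting and twisting:} Choose another location in $l$ that carries $e$ or $e^{-1}$. If $l=eaeb$, the positive splitting replaces $l$ by the two loops $eb$ and $ea$, and the negative twisting replaces it by $[a^{-1}b]$. If $l=eae^{-1}b$, the negative splitting replaces $l$ by $[b]$ and $[a]$, and the positive twisting replaces it by $[ea^{-1}e^{-1}b]$.

\textbf{Merger:} Choose a location that carries $e$ or $e^{-1}$ in another loop $l'$ of $s$. Write $l=ea$, and write $l'$ or its inverse as $eb$. The positive merger replaces $l$ and $l'$ by $eaeb$, and the negative merger replaces them by $[ab^{-1}]$.

\textbf{Deformation:} Choose one of the $2(d-1)$ plaquettes through $e$, and write it as $eb$. The positive and negative deformations replace $l=ea$ by $eaeb$ and $[ab^{-1}]$ respectively.

There is one more operation, \textbf{inaction}, which has no location and leaves $s$ unchanged. We write $o:s\to s'$ if the operation $o$ turns $s$ into $s'$. Different choices count as different operations, even when they have the same outcome. A deformation increases the length by at most $4$, and no other operation increases it.

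The weight $w_\beta(o)$ is $1$ for inaction, $\pm\beta/|s|$ for a deformation, and $\pm1/|s|$ otherwise. The sign is $+$ for negative operations and $-$ for positive ones. Let $k(o)$ be $2$ for a merger, $1$ for a twisting or inaction, and $0$ otherwise.

A \emph{vanishing trajectory} $X$ from $s$ is a finite succession of operations that starts at $s$ and stops on first reaching $\emptyset$. Its weight $w_\beta(X)$ is the product of the weights of its operations, and $k(X)$ is the sum of the numbers $k(o)$. The genus of $X$ is $k(X)/2$. Let $\Lambda$ be finite or equal to $\zz^d$, and let $s$ lie in $\Lambda$. Denote by $\mx^\Lambda_k(s)$ the set of vanishing trajectories from $s$ that have $k(X)=k$ and use only plaquettes in $\Lambda$. Let $\mx^\Lambda_{i,k}(s)$ be the subset of those with exactly $i$ deformations. Define
\[
f_k^\Lambda(s):=\sum_{X\in\mx_k^\Lambda(s)}w_\beta(X)\,.
\]
We drop the superscript when $\Lambda=\zz^d$. The functions $f_k$ are then those of \cite{cj}.

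\section{Main results}\label{result}
For a loop sequence $s=(l_1,\dots,l_n)$ in a finite set $\Lambda$, let
\[
\phi_{\Lambda,N,\beta}(s):=\frac{\avg{W_{l_1}\cdots W_{l_n}}}{N^n}\,,\qquad \phi_{\Lambda,N,\beta}(\emptyset):=1\,.
\]
Let $\Omega$ be the set of all $\tau\in\cc$ such that
\[
8\bigl(|\re\tau|\sinh4\rho+|\im\tau|\cosh4\rho\bigr)<\tanh\rho\quad\text{for some }\rho\in(0,1/4]\,.
\]
This set is open, star-shaped about $0$, and contained in the disc $|\tau|<1/32$. It contains the real interval $(-1/32,1/32)$, as one sees by letting $\rho\to0$. It also contains the disc $|\tau|\le1/64$, because $\sqrt{\cosh2}<8\tanh(1/4)$. Put
\[
\Omega_N:=\frac{1-2/N}{d-1}\,\Omega\,.
\]

\begin{thm}\label{analytic}
Let $d\ge2$ and $N\ge3$. For every finite $\Lambda$, every $s$ in $\Lambda$ and every $\beta\in\Omega_N$,
\[
Z_{\Lambda,N,\beta}\ne0\quad\text{and}\quad|\phi_{\Lambda,N,\beta}(s)|\le \ee^{|s|/4}\,.
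\]
As $\Lambda$ increases to $\zz^d$, the functions $\beta\mapsto\phi_{\Lambda,N,\beta}(s)$ converge locally uniformly on $\Omega_N$ to a limit $\phi_{\zz^d,N,\beta}(s)$.
\end{thm}

The next theorem is the main result. Distances in $\zz^d$ are measured in the $\ell^\infty$ norm.

\begin{thm}\label{main}
Let $\cb$ be a compact subset of $\Omega$. There are constants $K$, $N_0$ and $\theta<1$, depending only on $\cb$, with the following property. Let $d\ge2$, $(d-1)\beta\in\cb$ and $N\ge N_0$. Let $\Lambda$ be finite or equal to $\zz^d$, and let $s$ be a non-null loop sequence in $\Lambda$.
\begin{enumerate}
\item[\textup{(i)}] For every $k\ge0$, the sum defining $f_k^\Lambda(s)$ converges absolutely, and
\[
\sum_{X\in\mx_k^\Lambda(s)}|w_\beta(X)|\le K^{|s|+k}\,k!\,.
\]
\item[\textup{(ii)}] For every $k\ge0$,
\[
\biggl|\phi_{\Lambda,N,\beta}(s)-\sum_{j=0}^{k-1}\frac{f_j^\Lambda(s)}{N^j}\biggr|\le\frac{K^{|s|+k}\,k!}{N^k}\,.
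\]
\item[\textup{(iii)}] If $\Lambda$ contains all vertices within distance $R$ of $s$, then
\[
|\phi_{\Lambda,N,\beta}(s)-\phi_{\zz^d,N,\beta}(s)|\le2\ee^{|s|/4}\theta^R\,.
\]
\end{enumerate}
\end{thm}

Choosing $k=\lfloor N/(\ee K)\rfloor$ in part (ii) gives
\begin{equation}\label{trunc}
\biggl|\phi_{\Lambda,N,\beta}(s)-\sum_{j=0}^{k-1}\frac{f_j^\Lambda(s)}{N^j}\biggr|\le K^{|s|}\ee^{1-N/(\ee K)}\,.
\end{equation}
Combining part (ii) for $\zz^d$ with part (iii) gives the expansion in the form considered in \cite{cj}.

\begin{cor}\label{seq}
Let $\beta$ be real with $|\beta|<1/(32(d-1))$. Suppose that $\Lambda_N$ contains all vertices within distance $R_N$ of the origin, where $R_N/\log N\to\infty$. Then for every $s$ and every $k\ge0$,
\[
\phi_{\Lambda_N,N,\beta}(s)=f_0(s)+\frac{f_1(s)}N+\cdots+\frac{f_k(s)}{N^k}+O(N^{-k-1})\,.
\]
\end{cor}

In \cite{cj} the expansion is stated with no condition on the growth of $\Lambda_N$. By part (ii), applied along slowly growing sequences, that formulation for $k\ge1$ would force $f_0^\Lambda(s)=f_0(s)$ for all large $\Lambda$. There is no reason to expect this when $d\ge3$, which is why we either keep $\Lambda$ in the coefficients or impose a growth condition.

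Theorem \ref{analytic} also gives an area law whose constants do not deteriorate as $N$ grows. The area law of \cite{cns2} holds for a larger range of $\beta$, but with a decay rate that tends to zero as $N\to\infty$; see the discussion in \cite{cns1}.

\begin{cor}\label{area}
Let $N\ge4$ be even and let $|\beta|<\beta_N:=(1-2/N)/(64(d-1))$. If $l$ is a rectangle of area $A$ in $\Lambda$, then $|\phi_{\Lambda,N,\beta}(l)|\le \ee^{|l|/4}(|\beta|/\beta_N)^A$.
\end{cor}

One might hope for more than Theorem \ref{main}: that the duality holds whenever the string sums converge, that the series in $1/N$ converges, or at least that its sum is the Wilson loop expectation when it does converge. All three statements are false.

\begin{thm}\label{sharp}
Let $p$ be a plaquette.
\begin{enumerate}
\item[\textup{(i)}] There is a universal constant $c>0$ such that for $|\beta|\le c/\sqrt d$, the sum $f_0(s)$ converges absolutely for every $s$, and $|f_0(p)|\le1/8$. However, if $\beta\ge20/(d-1)$, there are boxes $\Lambda_N$ increasing to $\zz^d$, as fast as we wish, such that $\phi_{\Lambda_N,N,\beta}(p)\ge1/4$ for all $N\ge3$.
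\item[\textup{(ii)}] Let $d\ge3$, and let $\Lambda$ be a three-dimensional unit cube having $p$ as a face. For almost every real $\beta$ with $|\beta|<1/(32(d-1))$,
\[
\limsup_{k\to\infty}\frac{\log|f_k^\Lambda(p)|}{k\log k}=1\,.
\]
\item[\textup{(iii)}] Let $d=2$. Then $f_0(p)=\beta$ and $f_k(p)=0$ for all $k\ge1$. However, for almost every $\beta\in(-1/32,1/32)$ there is a $c(\beta)>0$ such that $|\phi_{\zz^2,N,\beta}(p)-\beta|\ge c(\beta)^N$ for infinitely many $N$.
\end{enumerate}
\end{thm}

Thus the order $1/d$ of the threshold in Corollary \ref{seq} is optimal, $k!$ cannot be replaced in Theorem \ref{main} by $(k!)^\alpha$ with $\alpha<1$, and the error in \eqref{trunc} cannot be made superexponentially small. These phenomena have been anticipated in physics: see \cite{dps} for the transition in high dimensions, \cite{dwth} for the poles in $N$ that lie behind part (ii), and \cite{goldschmidt} for exponentially small corrections in two dimensions.

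We do not locate the exact end of the strong coupling phase, and the constants $1/32$ and $20$ are far apart. Nothing is proved here about an expansion at weak coupling. The divergence in part (ii) is proved for the cube and not for $\zz^d$.

\section{Preliminary lemmas}\label{prelim}
Let $\fg$ be the space of real antisymmetric $N\times N$ matrices. Let $(J_\alpha)$ be its basis $E_{ij}-E_{ji}$, $i<j$, where the $E_{ij}$ are the matrix units. Comparing entries shows that for every complex matrix $A$,
\begin{equation}\label{magic}
\sum_\alpha J_\alpha AJ_\alpha=A^T-\tr(A)I\,,\qquad\sum_\alpha\tr(J_\alpha A)J_\alpha=A^T-A\,.
\end{equation}
The first lemma is the master loop equation of \cite{chatterjee}. We include the proof because we need it up to the boundary of $\Lambda$.

\begin{lmm}\label{loopeq}
Let $\Lambda$ be finite, suppose that $Z_{\Lambda,N,\beta}\ne0$, and write $\phi=\phi_{\Lambda,N,\beta}$. For every non-null $s$ in $\Lambda$,
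\[
\phi(s)=\sum_{o:s\to s'}w_\beta(o)N^{-k(o)}\phi(s')\,,
\]
where deformations use only plaquettes in $\Lambda$.
\end{lmm}
\begin{proof}
Let $s$ have $n$ loops. Fix a location $x$, and write its loop as $l=ea$. Let $F$ be the product of the Wilson variables of the other loops, and let $\partial_\alpha$ be the derivative along the flow $Q_e\mapsto \ee^{tJ_\alpha}Q_e$. By the invariance of Haar measure,
\[
\sum_\alpha\int\partial_\alpha\bigl(\tr(J_\alpha Q_l)\,F\,\ee^{N\beta S}\bigr)\,dQ=0\,.
\]
Expand by the product rule and use \eqref{magic}. The location $x$ itself turns $W_l$ into $-(N-1)W_l$. A second occurrence of $e$, with $l=eaeb$, gives $W_{a^{-1}b}-W_{ea}W_{eb}$. An occurrence of $e^{-1}$, with $l=eae^{-1}b$, gives $W_aW_b-W_{ea^{-1}e^{-1}b}$. An occurrence in another loop $eb$ turns $W_lW_{eb}$ into $W_{ab^{-1}}-W_{eaeb}$. A plaquette $eb$ of the action gives $N\beta(W_{ab^{-1}}-W_{eaeb})$. A null loop has $W=N$. Now divide by $N^{n+1}Z_{\Lambda,N,\beta}$ and average over $x$.
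\end{proof}

We also need two standard facts from complex analysis. The first is the Schwarz lemma, applied after a conformal map onto the unit disc that fixes $0$.

\begin{lmm}\label{schwarz}
Let $D\subset\cc$ be bounded, open and star-shaped about $0$, and let $\cb\subset D$ be compact. There is a $\theta<1$ such that every holomorphic $g$ on $D$ that vanishes to order $n$ at $0$ satisfies $\max_\cb|g|\le\theta^n\sup_D|g|$.
\end{lmm}

The second combines the Brelot--Cartan theorem and Hartogs' lemma (see \cite[Chapter 3]{ransford}) with the fact that a polar set meets the real line in a null set.

\begin{lmm}\label{potential}
Let $u_n$ be subharmonic functions on a domain $D\subset\cc$, uniformly bounded above, and let $u$ be the upper semicontinuous regularization of $\limsup u_n$. Then:
\begin{enumerate}
\item[\textup{(a)}] either $u\equiv-\infty$, or $u$ is subharmonic and finite at almost every real point of $D$;
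\item[\textup{(b)}] $\limsup u_n=u$ at almost every real point of $D$;
\item[\textup{(c)}] $\limsup_n\max_\cb u_n\le\max_\cb u$ for every compact $\cb\subset D$.
\end{enumerate}
\end{lmm}

\section{A maximum principle}\label{maxsec}
In this section and the next, fix $N\ge3$, a finite $\Lambda$ and $\beta\in\Omega_N$. Choose $\rho\in(0,1/4]$ such that
\begin{equation}\label{cond}
4(d-1)N\bigl(|\re\beta|\sinh4\rho+|\im\beta|\cosh4\rho\bigr)<\frac{N-2}2\tanh\rho\,.
\end{equation}
Let $G:=SO(N)^{E_\Lambda}$ and $G_\cc:=SO(N,\cc)^{E_\Lambda}$. The variables $W_l$ and $S$ are polynomials in the matrix entries, so they extend holomorphically to $G_\cc$.

Every matrix in $SO(N,\cc)$ has a polar decomposition $U\ee^Y$ with $U\in SO(N)$ and $Y\in i\fg$. The matrix $Y$ is Hermitian and $\overline Y=-Y$, so its spectrum is symmetric about $0$. In the operator norm, $\|U\ee^Y\|=\ee^{\|Y\|}$. Define the compact tube
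\[
T:=\{Q\in G_\cc:\|Q_e\|\le \ee^\rho\text{ for all }e\}\,.
\]
Let $\partial_{e,\alpha}$ be the derivative along $Q_e\mapsto Q_e\ee^{tJ_\alpha}$, and put
\[
\Delta:=\sum_{e,\alpha}\partial_{e,\alpha}^2\,,\qquad L:=\Delta+N\beta\sum_{e,\alpha}(\partial_{e,\alpha}S)\,\partial_{e,\alpha}\,.
\]
These operators act both on functions on $G$ and on holomorphic functions on $G_\cc$. The goal of this section is the following result.

\begin{thm}\label{maxp}
Let $u$ be holomorphic on $G_\cc$, and suppose that the maximum of $\re u$ over $T$ is attained at $Q$. Then $\re Lu(Q)\le0$, and the inequality is strict unless $u$ is constant.
\end{thm}

The first lemma writes the Laplacian as a sum of second derivatives along curves that preserve singular values, plus a drift that points into the tube. For $Y\in i\fg$, the operator $D:=[Y,\cdot\,]$ on $\fg\otimes\cc$ is self-adjoint for the Hilbert--Schmidt inner product. Define
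\[
\Theta(Y):=\frac12\sum_\alpha\bigl[J_\alpha,\tanh(D/2)J_\alpha\bigr]\,.
\]
Derivatives in $t$ are always taken at $t=0$.

\begin{lmm}\label{curv}
Let $Y\in i\fg$.
\begin{enumerate}
\item[\textup{(a)}] There are $\xi_\alpha\in\fg$ such that for every holomorphic function $h$ on $SO(N,\cc)$,
\[
\sum_\alpha\frac{d^2}{dt^2}h\bigl(\ee^{-Y/2}\ee^{t\xi_\alpha}\ee^Y\ee^{t\xi_\alpha}\ee^{-Y/2}\bigr)
=\sum_\alpha\frac{d^2}{dt^2}h(\ee^{tJ_\alpha})+\frac{d}{dt}h(\ee^{t\Theta(Y)})\,.
\]
\item[\textup{(b)}] If $\|Y\|=\rho$ and $v$ is a unit vector with $Yv=\rho v$, then $\avg{v,\Theta(Y)v}\ge\frac{N-2}{2}\tanh\rho$.
\end{enumerate}
\end{lmm}
\begin{proof}
Since $D$ is $i$ times a real operator, $\cosh(D/2)$ is real. It is invertible because $D$ is self-adjoint. Hence $\xi_\alpha:=(2\cosh(D/2))^{-1}J_\alpha$ belongs to $\fg$. Put $A:=\ee^{-D/2}\xi_\alpha$ and $B:=\ee^{D/2}\xi_\alpha$. The argument of $h$ on the left side of (a) is
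\[
\ee^{tA}\ee^{tB}=\exp\bigl(t(A+B)+\tfrac12t^2[A,B]+O(t^3)\bigr)\,.
\]
Here $A+B=J_\alpha$ and $B-A=\tanh(D/2)J_\alpha$, and $[A,B]=\frac12[A+B,B-A]$. This proves (a).

For (b), note that $J_\alpha$ is anti-Hermitian, while $H_\alpha:=\tanh(D/2)J_\alpha$ is Hermitian because $\tanh$ is odd. Since $(D\xi)v=(Y-\rho)\xi v$ for all $\xi$, we have $H_\alpha v=\tanh((Y-\rho)/2)J_\alpha v$. Therefore
\[
\avg{v,\Theta(Y)v}=-\sum_\alpha\re\avg{J_\alpha v,H_\alpha v}=\sum_\alpha\Bigl\langle J_\alpha v,\tanh\Bigl(\frac{\rho-Y}2\Bigr)J_\alpha v\Bigr\rangle\,.
\]
By \eqref{magic}, $\sum_\alpha J_\alpha vv^*J_\alpha^*=I-\bar v\bar v^*$. Also $Y\bar v=-\rho\bar v$. So the last display equals
\[
\tr\tanh\Bigl(\frac{\rho-Y}2\Bigr)-\tanh\rho\,.
\]
By concavity, $\tanh((\rho-y)/2)\ge\frac{\rho-y}{2\rho}\tanh\rho$ for $|y|\le\rho$. As $\tr Y=0$, the trace above is at least $\frac N2\tanh\rho$.
\end{proof}

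The second lemma will bound the drift that comes from the action. Real and imaginary parts of matrices are taken entry by entry.

\begin{lmm}\label{drift}
Let $A$ be a product of real orthogonal matrices and of matrices $\ee^{Y_j}$, where $Y_j\in i\fg$ and $\sum_j\|Y_j\|\le4\rho$. For every unit vector $v$,
\[
\re\avg{v,\beta(A^T-A)v}\le2\bigl(|\re\beta|\sinh4\rho+|\im\beta|\cosh4\rho\bigr)\,.
\]
\end{lmm}
\begin{proof}
The matrix $\cosh Y_j$ is real and $\sinh Y_j$ is purely imaginary. Their norms are $\cosh\|Y_j\|$ and $\sinh\|Y_j\|$. Induction on the number of factors, with the addition formulas, gives $\|\re A\|\le\cosh4\rho$ and $\|\im A\|\le\sinh4\rho$. The matrix $B:=\beta(A^T-A)$ is antisymmetric, so its Hermitian part is $i\im B$. Hence $\re\avg{v,Bv}\le\|\im B\|\le2\|\im(\beta A)\|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxp}]
Write $Q_e=U_e\ee^{Y_e}$. Let $h_e(g)$ be the value of $u$ when $Q_e$ is replaced by $U_e\ee^{Y_e/2}g\,\ee^{Y_e/2}$ and the other edges are left unchanged. Put $\delta_e(\xi):=\frac d{dt}h_e(\ee^{t\xi})$, which is complex linear in $\xi\in\fg\otimes\cc$.

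The tensor $\sum_\alpha J_\alpha\otimes J_\alpha$ is invariant under conjugation by $SO(N,\cc)$. So $L$ may be computed along the curves $U_e\ee^{Y_e/2}\ee^{tJ_\alpha}\ee^{Y_e/2}$ in place of $Q_e\ee^{tJ_\alpha}$. If a plaquette $p$ contains $e$, then $W_p=\tr(Q_eB_p)$, where $B_p$ is a product of three other edge matrices or their transposes. The derivative of $W_p$ along the curve just described is $\tr(J_\alpha A_p)$, with
\[
A_p:=\ee^{Y_e/2}B_pU_e\ee^{Y_e/2}\,.
\]
This matrix satisfies the hypothesis of Lemma \ref{drift}. By \eqref{magic},
\[
Lu(Q)=\sum_e\Bigl(\sum_\alpha\frac{d^2}{dt^2}h_e(\ee^{tJ_\alpha})+\delta_e(\Gamma_e)\Bigr)\,,\qquad
\Gamma_e:=N\beta\sum_{p\ni e}(A_p^T-A_p)\,.
\]
The curves $U_e\ee^{t\xi_\alpha}\ee^{Y_e}\ee^{t\xi_\alpha}$ from Lemma \ref{curv}(a) have constant norm, so they stay in the tube. The second derivative of $\re u$ along each of them is therefore at most zero. Consequently
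\begin{equation}\label{first}
\re Lu(Q)\le\ell\bigl((\Gamma_e-\Theta(Y_e))_e\bigr)\,,\qquad\text{where }\ \ell\bigl((\xi_e)_e\bigr):=\re\sum_e\delta_e(\xi_e)\,.
\end{equation}

Let $\mathcal C$ be the set of families $(\xi_e)_e$ such that $\re\avg{v,\xi_ev}<0$ for every $e$ and every unit vector $v$ with $Y_ev=\rho v$. This set is open. Since an edge lies in at most $2(d-1)$ plaquettes, Lemma \ref{curv}(b), Lemma \ref{drift} and \eqref{cond} show that it contains $(\Gamma_e-\Theta(Y_e))_e$.

We claim that $\ell\le0$ on $\mathcal C$. Take a family in $\mathcal C$, fix $e$ and drop it from the notation. The matrix $Q(t):=U\ee^{Y/2}\ee^{t\xi}\ee^{Y/2}$ satisfies
\[
Q(t)^*Q(t)=\ee^{2Y}+t\,\ee^{Y/2}(\xi^*\ee^Y+\ee^Y\xi)\ee^{Y/2}+O(t^2)\,.
\]
On the eigenspace $Yv=\rho v$, the coefficient of $t$ has the negative definite quadratic form $2\ee^{2\rho}\re\avg{v,\xi v}$. By first-order perturbation theory, $\|Q(t)\|<\ee^\rho$ for small $t>0$. If $\|Y\|<\rho$, the same conclusion holds by continuity. So moving all edges in this way keeps the configuration in $T$, which proves the claim. By \eqref{first}, $\re Lu(Q)\le0$.

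Finally, suppose that $\re Lu(Q)=0$. Then the linear functional $\ell$ attains its maximum over the open set $\mathcal C$, so $\ell\equiv0$ and all the $\delta_e$ vanish. The entire function $g(\zeta):=u((U_e\ee^{\zeta Y_e})_e)$ then has $g'(1)=0$. It also satisfies $\re g\le\re g(1)$ on the strip $|\re\zeta|\le1$. A nonconstant $g$ would behave like $g(1)+c(\zeta-1)^m$ near $1$, with $c\neq0$ and $m\ge2$, which is incompatible with this inequality. So $g$ is constant, and $\re u$ also attains its maximum at $(U_e)_e$, an interior point of $T$. Since $G_\cc$ is connected, $u$ is constant.
\end{proof}

\section{Absence of zeros}\label{zerosec}
To apply Theorem \ref{maxp} we need solutions of $Lu=g$ that are defined on all of $G_\cc$. A polynomial will mean a polynomial in the matrix entries.

\begin{lmm}\label{entire}
Suppose that $u$ belongs to the Sobolev space $H^2(G)$ and that $Lu=g$ is a polynomial. Then $u$ extends holomorphically to $G_\cc$, and $Lu=g$ holds there.
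\end{lmm}
\begin{proof}
The constants in this proof may depend on all parameters, and norms of functions are in $L^2(G)$. Let $\Pi_r$ be the orthogonal projection onto the span of the matrix coefficients of the irreducible representations $\pi_\lambda$ whose highest weights have Euclidean norm $|\lambda|>r$. It commutes with every $\partial_{e,\alpha}$. On the coefficients of $\pi_\lambda$, the operator $-\Delta$ acts as a scalar that is at least $|\lambda|^2$.

Multiplication by one of the polynomials $\partial_{e,\alpha}S$ increases $|\lambda|$ by at most a constant $\kappa$. Also $\Pi_rg=0$ for large $r$. So for large $r$,
\[
\|\Delta\Pi_ru\|\le C\Bigl(\sum_{e,\alpha}\|\partial_{e,\alpha}\Pi_{r-\kappa}u\|^2\Bigr)^{1/2}\le\frac C{r-\kappa}\|\Delta\Pi_{r-\kappa}u\|\,.
\]
By iteration, $\|\Pi_ru\|$ decays faster than every exponential in $r$. The dimension of $\pi_\lambda$ grows polynomially in $|\lambda|$, and on any compact subset of $G_\cc$ its norm is at most $\ee^{C|\lambda|}$. Hence the Fourier series of $u$ converges locally uniformly on $G_\cc$. The equation extends because a holomorphic function on $G_\cc$ that vanishes on $G$ is zero.
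\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
The operator $L:H^2(G)\to L^2(G)$ is a compact perturbation of $\Delta$, so it is Fredholm of index zero. By Lemma \ref{entire} and the strict inequality in Theorem \ref{maxp}, its kernel consists of the constants. Its range therefore has codimension one. Integration by parts gives $\int(Lu)\,\ee^{N\beta S}dQ=0$ for every $u$. It follows that
\begin{equation}\label{range}
Lu=g\text{ is solvable}\iff\int g\,\ee^{N\beta S}\,dQ=0\,.
\end{equation}
If $Z_{\Lambda,N,\beta}$ were zero, we could solve $Lu=1$. This contradicts Lemma \ref{entire} and Theorem \ref{maxp}. So $Z_{\Lambda,N,\beta}\ne0$.

Now let $f$ be a polynomial, multiplied by a phase so that $\avg f\ge0$. By \eqref{range} we can solve $Lu=\avg f-f$. At a point $Q$ where $\re u$ is maximal on $T$, Theorem \ref{maxp} gives $\avg f\le\re f(Q)$. Thus every polynomial satisfies
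\[
|\avg f|\le\max_T|f|\,.
\]
On $T$ we have $|W_l|\le N\ee^{\rho|l|}$. This proves the bound on $\phi_{\Lambda,N,\beta}(s)$.

The coefficient of $\beta^i$ in the Taylor series of $\phi_{\Lambda,N,\beta}(s)$ is
\[
c_i(s):=\frac{N^{i-n}}{i!}\sum_{p_1,\dots,p_i\in\cp_\Lambda}\operatorname{Cum}\bigl(W_{l_1}\cdots W_{l_n},W_{p_1},\dots,W_{p_i}\bigr)\,,
\]
where the joint cumulant is taken under $dQ$. By independence, a term vanishes unless each $p_j$ is joined to $s$ by a chain of these plaquettes. Hence if $\Lambda$ and $\Lambda'$ both contain all vertices within distance $R$ of $s$, their coefficients agree for $i\le R$. By Lemma \ref{schwarz}, on any compact subset of $\Omega_N$ we have
\begin{equation}\label{cauchy}
|\phi_{\Lambda,N,\beta}(s)-\phi_{\Lambda',N,\beta}(s)|\le2\ee^{|s|/4}\theta^R
\end{equation}
for some $\theta<1$. This proves convergence as $\Lambda$ increases to $\zz^d$.
\end{proof}

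\begin{proof}[Proof of Corollary \ref{area}]
We may assume that $\Lambda$ is finite. Since $-I\in SO(N)$, the integral $\int W_lW_{p_1}\cdots W_{p_i}\,dQ$ vanishes unless $l$ is the boundary of $p_1+\cdots+p_i$ modulo $2$. Projecting onto the plane of $l$ shows that this requires $i\ge A$. So $\phi_{\Lambda,N,\beta}(l)$ vanishes to order $A$ at $\beta=0$. Apply the Schwarz lemma in the disc $|\beta|<\beta_N$, which lies in $\Omega_N$.
\end{proof}

\section{Absolute convergence}\label{abssec}
In this section we prove part (i) of Theorem \ref{main}. Put $\beta_1:=1/(30(d-1))$ and $r:=9/4$. Given an integer $M\ge4$, define, for $m\ge2$,
\[
\gamma(m):=\frac1{m^2}+\frac1M\,,\qquad\omega(m):=\frac{r^m\gamma(m)}{13}\,,\qquad V(l_1,\dots,l_n):=\prod_{j=1}^n\omega(|l_j|/2)\,,
\]
with $V(\emptyset):=1$. The term $1/m^2$ controls splittings. The term $1/M$ controls mergers for lengths up to a constant times $N$. One checks directly that $\omega$ is nondecreasing, and that
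\[
\omega(m+1)\le r\,\omega(m)\,,\qquad\omega(2)\ge\frac1{11}\,,\qquad V(s)\le(3/2)^{|s|}\,.
\]

\begin{lmm}\label{lyap}
If $0<|s|\le M$ and $0\le z\le1/(300M)$, then
\[
\sum_{o:s\to s'}|w_{\beta_1}(o)|\,z^{k(o)}V(s')\le\frac{19}{20}V(s)\,.
\]
\end{lmm}
\begin{proof}
Let $\sigma:=\sum_{u\ge2}u^{-2}<0.65$. Since $u^{-2}(m-u)^{-2}\le2m^{-2}(u^{-2}+(m-u)^{-2})$, we have, for $2m\le M$,
\[
\sum_{u=2}^{m-2}\gamma(u)\gamma(m-u)\le\frac{4\sigma}{m^2}+\frac{2\sigma}M+\frac m{M^2}\le4\sigma\gamma(m)\,.
\]
Consequently
\begin{equation}\label{conv}
\sum_{u=2}^{m-2}\omega(u)\omega(m-u)\le\frac{\omega(m)}5\,.
\end{equation}
Inaction contributes $zV(s)$. The rest of the sum is an average over the $|s|$ locations. Fix a location, in a loop $l$ of length $2m$. We bound its contribution relative to $V(s)$.

Both loops produced by a splitting are non-null. In a positive splitting, the words $ea$ and $eb$ have lengths $2u$ and $2(m-u)$, where $2\le u\le m-2$, and each $u$ occurs at most once. In a negative splitting the same is true of $a$ and $b$, with $m-1$ in place of $m$. By \eqref{conv} and the monotonicity of $\omega$, splittings contribute at most $2/5$. There are none if $m=2$.

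A positive deformation gives a loop of length $2m+4$, and a negative one gives a loop of length at most $2m+2$. So the deformations with a non-null outcome contribute at most $2(d-1)\beta_1(r^2+r)\le1/2$. A null outcome occurs only when $m=2$, for the negative deformation of a plaquette by itself. It contributes $\beta_1/\omega(2)\le2/5$. Thus splittings and deformations together contribute at most $9/10$.

There are at most $M$ twistings. Each has $V(s')/V(s)\le11$, allowing for a null outcome. There are at most $2M$ mergers. For a merger with a loop of length $2m'$, the ratio $V(s')/V(s)$ is at most
\[
\frac{\omega(m+m')}{\omega(m)\omega(m')}\le\frac{13}{\gamma(m')}\le13M
\]
if the outcome is non-null, and at most $121$ otherwise. Both bounds are at most $16M$, since $M\ge8$ when there are two loops. The total is at most
\[
\frac9{10}+z+11Mz+32M^2z^2\le\frac{19}{20}\,.\qedhere
\]
\end{proof}

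For a non-null $s$ and $i\ge0$, let $M_i:=300(|s|+4i)$.

\begin{prop}\label{genfun}
For every non-null $s$ and every $i\ge0$,
\[
\sum_{k\ge0}M_i^{-k}\sum_{X\in\mx_{i,k}(s)}|w_{\beta_1}(X)|\le(3/2)^{|s|}\,.
\]
\end{prop}
\begin{proof}
Take $M=|s|+4i$ and $z=1/M_i$. Consider the vanishing trajectories from a loop sequence $s'$ that have at most $n$ operations and never exceed length $M$. By Lemma \ref{lyap} and induction on $n$, the sum of $|w_{\beta_1}(X)|z^{k(X)}$ over them is at most $V(s')$. A trajectory from $s$ with $i$ deformations never exceeds length $M$. Now let $n\to\infty$.
\end{proof}

For every $t>0$ we have $M_i^k\le(300/t)^kk!\,\ee^{t(|s|+4i)}$. Given $\theta<1$, choose $t$ with $\theta\ee^{4t}<1$. We obtain a constant $K$, depending only on $\theta$, such that
\begin{equation}\label{gevrey}
18\,(3/2)^{|s|}\sum_{i\ge0}\theta^iM_i^k\le K^{|s|+k}k!\qquad\text{for all }k\ge0\text{ and }s\ne\emptyset\,.
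\end{equation}
If $|\beta|\le1/(32(d-1))$, then $|\beta|/\beta_1\le15/16$. Proposition \ref{genfun} then gives
\[
\sum_{X\in\mx_k^\Lambda(s)}|w_\beta(X)|\le(3/2)^{|s|}\sum_{i\ge0}(15/16)^iM_i^k\,.
\]
Together with \eqref{gevrey}, this proves part (i) of Theorem \ref{main}. In fact it proves it on the whole disc $|\beta|\le1/(32(d-1))$, with a universal $K$.

\section{Gauge-string duality}\label{dualsec}
Fix $\Lambda$, finite or equal to $\zz^d$. As before, let $c_i(s)$ be the coefficient of $\beta^i$ in $\phi_{\Lambda,N,\beta}(s)$. Let
\[
a_{i,k}(s):=\sum_{X\in\mx^\Lambda_{i,k}(s)}w_1(X)\,,
\]
so that $f_k^\Lambda(s)=\sum_ia_{i,k}(s)\beta^i$. By Proposition \ref{genfun},
\begin{equation}\label{abound}
\sum_{k\ge0}|a_{i,k}(s)|\,M_i^{-k}\le(3/2)^{|s|}\beta_1^{-i}\,.
\end{equation}
For Taylor coefficients of order up to a constant times $N$, the duality is exact at finite $N$.

\begin{lmm}\label{exact}
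If $N\ge M_i$, then $c_i(s)=\sum_{k\ge0}a_{i,k}(s)N^{-k}$.
\end{lmm}
\begin{proof}
Neither side depends on $\Lambda$ once $\Lambda$ contains all vertices within distance $i$ of $s$. So we may assume that $\Lambda$ is finite. Let $M:=|s|+4i$, and consider the finitely many pairs $(s',j)$ with $s'$ in $\Lambda$, $j\ge0$ and $|s'|+4j\le M$. For such a pair, the sum $\tilde c_j(s'):=\sum_ka_{j,k}(s')N^{-k}$ converges absolutely by Proposition \ref{genfun}.

Both $c_j(\emptyset)$ and $\tilde c_j(\emptyset)$ equal $1$ if $j=0$, and $0$ otherwise. For non-null $s'$, Lemma \ref{loopeq} gives
\[
c_j(s')=\sum_{o:s'\to s''}w_1(o)N^{-k(o)}c_{j-i(o)}(s'')\,,
\]
where $i(o)$ is $1$ for a deformation and $0$ otherwise, and $c_{-1}:=0$. Separating the first operation of a trajectory shows that $\tilde c$ satisfies the same equations. Apart from $c_{-1}$, these equations involve only pairs in our finite set. Let $\eta$ be the maximum over this set of $\beta_1^j|c_j(s')-\tilde c_j(s')|/V(s')$. Lemma \ref{lyap} with $z=1/N$ gives $\eta\le\frac{19}{20}\eta$. Hence $\eta=0$.
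\end{proof}

\begin{proof}[Proof of parts \textup{(ii)} and \textup{(iii)} of Theorem \ref{main}]
Choose $t<1$ such that $\cb\subset t\Omega$, and then $N_0\ge3$ such that $1-2/N_0\ge t$. Let $\theta$ be given by Lemma \ref{schwarz} for $\cb\subset t\Omega$, increased if necessary so that $\theta\ge15/16$. For $N\ge N_0$, Theorem \ref{analytic} applies on $D:=t\Omega/(d-1)$. So \eqref{cauchy} holds with this $\theta$ whenever $(d-1)\beta\in\cb$, and part (iii) follows.

For part (ii), write $A:=(3/2)^{|s|}$ and drop $s$ from the notation. Let $n$ be the least integer $i\ge0$ with $M_i>N$, and put $P(\beta):=\sum_{i<n}c_i\beta^i$. By Lemma \ref{exact} and \eqref{abound}, $|c_i|\le A\beta_1^{-i}$ for $i<n$. Hence $|P|\le16A$ on $D$. By Theorem \ref{analytic}, $|\phi|\le A$ on $D$. Since $\phi-P$ vanishes to order $n$ at $0$, Lemma \ref{schwarz} gives
\[
|\phi-P|\le17A\theta^n\le17A\theta^n(M_n/N)^k\qquad\text{when }(d-1)\beta\in\cb\,.
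\]
On the other hand, Lemma \ref{exact} gives
\[
P-\sum_{j<k}\frac{f_j^\Lambda}{N^j}=\sum_{i<n}\beta^i\sum_{j\ge k}\frac{a_{i,j}}{N^j}-\sum_{i\ge n}\beta^i\sum_{j<k}\frac{a_{i,j}}{N^j}\,.
\]
In the first double sum $M_i\le N$ and $j\ge k$. In the second, $M_i>N$ and $j<k$. In both cases $(M_i/N)^j\le(M_i/N)^k$. So by \eqref{abound}, the $i$th term has modulus at most $A\theta^i(M_i/N)^k$. Altogether,
\[
\biggl|\phi-\sum_{j<k}\frac{f_j^\Lambda}{N^j}\biggr|\le\frac{18A}{N^k}\sum_{i\ge0}\theta^iM_i^k\,,
\]
and \eqref{gevrey} completes the proof.
\end{proof}

\section{Optimality}\label{sharpsec}
This section contains the proof of Theorem \ref{sharp}.

\subsection{The range of couplings}
We first show that genus zero sums converge far beyond $\beta\asymp1/d$. The reason is that a trajectory must spend two deformations on each new coordinate direction that it is free to choose.

\begin{prop}\label{sqrtd}
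There is a universal constant $C$ such that for all $s$ and $i$,
\[
\sum_{X\in\mx_{i,0}(s)}|w_\beta(X)|\le3^{|s|}(C\sqrt d\,|\beta|)^i\,.
\]
\end{prop}
\begin{proof}
A trajectory in $\mx_{i,0}(s)$ consists of splittings and deformations. Each splitting adds a loop, and only a deformation can remove one. So there are at most $2i$ steps.

Write the loops of $s$ as words, and write all later loops as the words displayed in Section \ref{stringsec}. In a negative deformation, erase backtracks first at the junction of $a$ and $b^{-1}$, and then between the two ends of the word. In a negative splitting, erase them between the two ends of $a$, and between the two ends of $b$. No other backtracks arise. Thus the erasures in each step are described by two nonnegative integers. The \emph{pattern} of a trajectory records, for each step, the kind and sign of the operation, the locations used, and these two integers. It does not record the plaquettes. The pattern determines the lengths of all loops, and hence $|w_1(X)|$.

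\emph{Summing over patterns.} The erasures form a list of $4i$ nonnegative integers, padded with zeros, whose sum is at most $|s|/2+2i$. There are at most $2^{6i+|s|/2}$ such lists. Fix one. Given the pattern so far, the possible next steps at a location are at most one splitting of each sign for each value of $u$, and one deformation of each sign. The resulting lengths obey the constraints used in the proof of Lemma \ref{lyap}. That proof and the proof of Proposition \ref{genfun} therefore apply with $z=0$ and with weight $1/30$ in place of $\beta_1$. So the sum of $|w_1|$ over the patterns with this list of erasures is at most $30^i(3/2)^{|s|}$. The sum over all patterns is at most $3^{|s|}1920^i$. It remains to show that at most $2^id^{i/2}$ trajectories have a given pattern.

\emph{Classes of letters.} Follow the individual letters of the words through the trajectory. A deformation at a letter $e$ inserts a block of four new letters, alternately parallel and perpendicular to $e$. In the negative case, one of them is then erased together with $e$. Consider the equivalence relation on letters generated by identifying:
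\begin{itemize}
\item in a deformation, the letter $e$ and the two new letters parallel to it;
\item in a deformation, the other two new letters;
\item the two letters at which a splitting is performed;
\item the two letters of an erased backtrack.
\end{itemize}
The classes depend only on the pattern, and all letters in a class are parallel to the same coordinate axis. Call a class \emph{free} if it contains no letter of $s$. A trajectory is determined by its pattern, the axes of the free classes, and one sign for each deformation. So it suffices to show that there are at most $i/2$ free classes.

\emph{A parity argument.} Every class occurs an even number of times in every word of the trajectory. This follows by backward induction from the end, where all words are empty. For distinct classes $I$ and $J$ and such a word, let $A_{IJ}$ be the parity of the number of pairs consisting of a letter of $I$ and a later letter of $J$. Because all counts are even, $A_{IJ}$ is unchanged by cyclic shifts and by erasures, and it is additive under splittings. Say that a deformation has type $\{I,J\}$ if its four new letters belong to $I$ and $J$. Such a deformation changes $A_{IJ}$ by one, and deformations of other types do not change it.

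If $J$ is free, the sum of $A_{IJ}$ over all words is zero at the beginning and at the end. So the number of deformations of type $\{I,J\}$ is even. Now each free class $J$ first appears in a deformation of type $\{I,J\}$, where $I$ has appeared earlier. Different free classes give different types in this way, and each of these types occurs at least twice. Hence there are at most $i/2$ free classes.
\end{proof}

\begin{proof}[Proof of part \textup{(i)} of Theorem \ref{sharp}]
The first assertion follows from Proposition \ref{sqrtd}, since $\mx_{0,0}(p)$ is empty.

For the second, take a maximal $1/4$-separated subset of $SO(N)$ in the operator norm. Comparing volumes in the space of all real $N\times N$ matrices shows that it has at most $9^{N^2}$ points. By invariance, the set $\{\|Q_e-I\|\le1/4\}$ has Haar measure at least $9^{-N^2}$. If every edge matrix lies in this set, then every plaquette $q$ has $\|Q_q-I\|\le1$, and so $W_q=N-\frac12\|Q_q-I\|_{\mathrm{HS}}^2\ge N/2$. For $\beta>0$ this gives
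\[
\log Z_{\Lambda,N,\beta}\ge\tfrac12N^2\beta|\cp_\Lambda|-N^2|E_\Lambda|\log9\,.
\]
The function $\log Z$ is convex in $\beta$ and vanishes at $0$, so $\beta\,\partial_\beta\log Z\ge\log Z$. Therefore
\[
\frac1{|\cp_\Lambda|}\sum_{q\in\cp_\Lambda}\phi_{\Lambda,N,\beta}(q)\ge\frac12-\frac{|E_\Lambda|}{|\cp_\Lambda|}\frac{\log9}\beta\,.
\]
As $\Lambda$ runs through larger and larger cubes, $|E_\Lambda|/|\cp_\Lambda|\to2/(d-1)$. If $\beta\ge20/(d-1)$, the right side is eventually larger than $0.27$. Since $\phi\le1$, for any given $R$ a large enough cube contains a plaquette $q$ at distance more than $R$ from the boundary with $\phi_{\Lambda,N,\beta}(q)\ge1/4$. Move $q$ to $p$ by a symmetry of the lattice. Doing this for each $N$ in turn, with $R$ as large as we like, gives the boxes $\Lambda_N$.
\end{proof}

\subsection{Growth of the coefficients}
We use three classical facts. For a partition $\lambda$, let $|\lambda|$ be its size, $\lambda'$ its transpose and $H_\lambda$ the product of its hook lengths.

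First, the surface of the cube is a sphere with six faces. So the character expansion \cite{migdal} reads
\[
Z_{\Lambda,N,\beta}=\sum_\pi\frac{C_\pi^6}{(\dim\pi)^4}\,,\qquad C_\pi:=\int_{SO(N)}\overline{\chi_\pi(U)}\,\ee^{N\beta\tr U}\,dU\,,
\]
where $\pi$ runs over the irreducible representations of $SO(N)$.

Second, if $N>2m$, the irreducible constituents of $(\cc^N)^{\otimes m}$ are the representations $[\lambda]$ with $|\lambda|=m-2j$, $j\ge0$, and the multiplicity of $[\lambda]$ is $m!/(2^jj!H_\lambda)$. This is Brauer--Weyl duality \cite{weyl,wenzl}.

Third, by \cite{ek}, $\dim[\lambda]=P_\lambda(N)/H_\lambda$, where $P_\lambda(x):=\prod_{(i,j)\in\lambda}(x+r_{ij})$ and
\[
r_{ij}:=\begin{cases}\lambda_i+\lambda_j-i-j&\text{if }i\ge j,\\-\lambda_i'-\lambda_j'+i+j-2&\text{if }i<j.\end{cases}
\]
Note that $r_{11}=2\lambda_1-2$, and that $|r_{ij}|\le|\lambda|$ for all other cells.

\begin{proof}[Proof of part \textup{(ii)} of Theorem \ref{sharp}]
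Fix $n$. The following identities hold up to order $\beta^{6n}$ when $N$ is large. The second fact gives $C_{[\lambda]}=\ee^{N^2\beta^2/2}(N\beta)^{|\lambda|}/H_\lambda$. Hence
\[
Z_{\Lambda,N,\beta}=\ee^{3N^2\beta^2}\sum_\lambda\frac{(N\beta)^{6|\lambda|}}{H_\lambda^2P_\lambda(N)^4}\,.
\]
By symmetry, $\phi_{\Lambda,N,\beta}(p)=(6N^2)^{-1}\partial_\beta\log Z_{\Lambda,N,\beta}$. So for large $N$ we have $c_{6n-1}(p)=F_n(N)$, where
\[
F_n(x):=n\,x^{6n-2}\sum_{h=1}^n\frac{(-1)^{h-1}}h\sum_{\lambda^1,\dots,\lambda^h}\ \prod_{t=1}^h\frac1{H_{\lambda^t}^2P_{\lambda^t}(x)^4}\,.
\]
The inner sum is over lists of nonempty partitions of total size $n$. By Lemma \ref{exact}, the Laurent series of the rational function $F_n$ at infinity is $\sum_ka_{6n-1,k}(p)x^{-k}$.

A pole of $F_n$ in $|x|>n$ must come from the factor $x+2\lambda_1-2$ of a partition with $\lambda_1>n/2$. Each list contains at most one such partition, so these poles have order at most $4$. The pole at $-(2n-2)$ comes only from $h=1$ and $\lambda=(n)$. Let $n$ be large, let $m:=\lceil n\log^2n\rceil$, and put
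\[
q(x):=x^m(x+2n-2)^3\prod_{r=n+1}^{2n-3}(x+r)^4\,.
\]
Then the only pole of $F_nq$ in $|x|>n$ is a simple pole at $-(2n-2)$. Its residue has modulus at least $(2n-2)^m(2n)^{-6n}$. Indeed, $H_{(n)}=n!$, and all the remaining linear factors take nonzero integer values of modulus at most $2n$ there.

On the circle $|x|=n+1/2$, every linear factor of every $P_\lambda$ has modulus at least $1/2$. The number of lists is at most $4^n$. So on this circle $|F_nq|\le(n+1/2)^mn^{O(n)}$, which is negligible compared with the residue. By the residue theorem, the coefficient of $x^{-1}$ in the Laurent series of $F_nq$ at infinity has modulus at least $n^mn^{-O(n)}$.

This coefficient is a linear combination of the numbers $a_{6n-1,k}(p)$ with $m<k\le m+4n$. The multipliers are coefficients of $q$, whose moduli add up to at most $(2n)^{4n}$. Hence for some such $k$,
\[
\log|a_{6n-1,k}(p)|\ge m\log n-O(n\log n)=(1-o(1))\,k\log k\,.
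\]
Put $u_k(\beta):=\log|f_k^\Lambda(p)|/(k\log k)$ for $k\ge2$. Cauchy's inequality now shows that
\[
\limsup_{k\to\infty}\ \max_{|\beta|=1/(64(d-1))}u_k(\beta)\ge1\,.
\]
By Section \ref{abssec}, the $u_k$ are subharmonic and uniformly bounded above on the disc $|\beta|<1/(32(d-1))$, and $\limsup u_k\le1$ there. So the function $u$ of Lemma \ref{potential} is at most $1$, and attains the value $1$ inside the disc. By the maximum principle $u\equiv1$, and Lemma \ref{potential}(b) finishes the proof.
\end{proof}

\subsection{Exponentially small corrections}
\begin{proof}[Proof of part \textup{(iii)} of Theorem \ref{sharp}]
In a box in $\zz^2$, the variables $W_q$ of the plaquettes are independent under $dQ$. Hence
\[
\phi_{\zz^2,N,\beta}(p)=\frac1N(\log\zeta)'(N\beta)\,,\qquad\zeta(t):=\int_{SO(N)}\ee^{t\tr U}\,dU\,.
\]
The $m$th moment of $\tr U$ is the dimension of the space of $SO(N)$-invariants in $(\cc^N)^{\otimes m}$. For $m<N$, the pairings of the $m$ factors give a basis of this space. For $m=N$ there is one additional invariant, the determinant \cite{weyl}. So $\zeta(t)=\ee^{t^2/2}+t^N/N!+O(t^{N+1})$ as $t\to0$, and
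\[
\phi_{\zz^2,N,\beta}(p)=\beta+\frac{N^{N-1}}{N!}\beta^{N-1}+O(\beta^N)\,.
\]
By Lemma \ref{exact}, $a_{1,0}(p)=1$ and all other $a_{i,k}(p)$ vanish. This gives the values of $f_k(p)$.

Fix $t\in[3/4,1)$, and put $u_N(\beta):=N^{-1}\log|\phi_{\zz^2,N,\beta}(p)-\beta|$. By Theorem \ref{analytic}, for large $N$ these functions are subharmonic and uniformly bounded above on $t\Omega$. Since $N^{N-1}\ge N!$, Cauchy's inequality gives $\max_{|\beta|=1/100}u_N\ge-\log100$. So the function $u$ of Lemma \ref{potential} is not identically $-\infty$. Therefore $\limsup u_N(\beta)>-\infty$ for almost every real $\beta\in t\Omega$. Letting $t\to1$ completes the proof.
\end{proof}

\end{document}
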